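\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Tropical Bases of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical variety of a homogeneous prime ideal of degree $\delta$ in $n$ variables can have exponentially many cones, even for $\delta=1$. We show that the ideal nevertheless has a tropical basis whose arithmetic circuit size is polynomial in $n$, $\delta$ and the size of the generators. Given the generators and one smooth point, we compute such a basis in randomized time polynomial in the input length and $\delta$. No Gr\"obner basis is used, and the output is valid for the trivial valuation and all $p$-adic valuations at once. Over any valued field, $n$ polynomials of degree at most $2n^2\delta$ cut out the tropical variety. Circuits cannot be replaced by lists of terms: every tropical basis of a generic linear ideal of middle dimension has exponentially many terms.
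\end{abstract}
\maketitle

\section{Introduction}

A tropical basis turns a question about an ideal into a question about finitely many Newton polytopes. The objective of this paper is to show that tropical bases can be small, and that small ones can be found quickly.

A polynomial $f\in\cc[x_1,\ldots,x_n]$ is a {\em witness} for $w\in\rr^n$ if exactly one of its terms has the lowest $w$-weight. The {\em tropical hypersurface} $\TT(f)$ consists of the vectors for which $f$ is not a witness. The {\em tropical variety} $\TT(I)$ of an ideal $I$ consists of the vectors which have no witness in $I$. For instance, let $I$ be generated by
$$ x_1+x_2+x_3+x_4 \qquad\hbox{and}\qquad x_1+x_2+2x_3+3x_4 . $$
Neither generator is a witness for $w=(0,0,1,2)$, but their difference is, so $w\notin\TT(I)$. A subset of $I$ {\em cuts out} $\TT(I)$ if it contains a witness for every $w\notin\TT(I)$. A finite generating set with this property is a {\em tropical basis}.

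The search for small and easily computed sets of this kind appears in the problem list \cite{AIM}. Bogart, Jensen, Speyer, Sturmfels and Thomas \cite{BJSST} proved that tropical bases exist, by collecting one witness for each cone of the Gr\"obner fan outside $\TT(I)$. They also showed that a generic linear ideal of codimension $c$ has no tropical basis made of fewer than $\frac{1}{n-c+1}\binom{n}{c}$ linear forms; see also \cite{YY}. Hept and Theobald \cite{HT} used the projections of Bieri and Groves \cite{BG} to cut out the tropical variety of a prime ideal with at most $n+1$ polynomials (their statement gives ${\rm codim}(I)+1$). They give no degree bound, and they leave open the trade-off between number and degree. Joswig and Schr\"oter \cite{JS} proved a degree bound which is doubly exponential in the dimension, and they asked whether a tropical basis can be found without any Gr\"obner basis. Later algorithms \cite{Br,HR,MR} compute the cones or test points of $\TT(I)$.

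Our main result gives polynomial bounds on the number, the degree and the encoding length at the same time. Polynomials are encoded by arithmetic circuits, also known as straight-line programs.

\begin{theorem}\label{main}
Let $I\subset\cc[x_1,\ldots,x_n]$ be a homogeneous prime ideal of degree $\delta$ with generators in $\qq[x_1,\ldots,x_n]$. Suppose we are given a circuit for the generators, the number $\delta$, and one smooth point of $V(I)$ with coordinates in a number field. There is a randomized algorithm, with running time polynomial in the input length and $\delta$, which outputs a circuit for a list of integer polynomials. With probability at least $3/4$, these polynomials lie in $I$, have degree at most $n^2\delta$, and form a tropical basis together with the generators. They do so for the trivial valuation and for every $p$-adic valuation simultaneously.
\end{theorem}

The running time is counted in bit operations. The tropical variety itself cannot be listed in this time: a generic linear space of dimension $d<n$ gives $\binom{n}{d-1}$ maximal cones. The smooth point plays the role of the starting cone in the traversal algorithm of \cite{BJSST}.

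The existence statement behind the algorithm holds more generally. Here the {\em degree} of a radical ideal is the sum of the degrees of the irreducible components of its variety.

\begin{theorem}\label{exist}
Let $K$ be an algebraically closed field with a possibly trivial valuation. Let $I\subset K[x_1,\ldots,x_n]$ be a homogeneous radical ideal which defines a nonempty projective variety of degree $\delta$.
\begin{enumerate}
\item[(a)] The set $\TT(I)$ is cut out by $n$ polynomials in $I$ of degree at most $2n^2\delta$.
\item[(b)] It is also cut out by $O(n^5\delta^2\log(\delta+1))$ polynomials in $I$ of degree at most $n^2\delta$. If ${\rm char}\,K=0$ and $I$ has generators computed by a circuit of size $L$, then these polynomials are computed by a circuit of size $(n\delta)^{O(1)}L$.
\end{enumerate}
\end{theorem}

Part (a) shows that few polynomials and low degree can be had together. Both theorems come from a single polynomial $\Theta$ attached to $I$. At every $w\notin\TT(I)$, its initial form is a power of the initial form of the Chow form. Witnesses are then obtained by extracting coefficients.

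Several of our tools are known. The Chow polytope is due to Kapranov, Sturmfels and Zelevinsky \cite{KSZ}, and Fink \cite{Fi} related it to tropical varieties. Jeronimo, Krick, Sabia and Sombra \cite{JKSS} computed circuits for Chow forms by a Poisson formula and Newton iteration, and Algorithm~\ref{alg:phi} follows their method. We also use the isolation lemma \cite{KS,MVV} and Kaltofen's approach to effective Hilbert irreducibility \cite{Ka}.

In Section 2 we specify the problem and solve it for linear ideals by an explicit determinant. In Section 3 we construct $\Theta$ and prove the bounds on number and degree. Section 4 contains the algorithms. In Section 5 we show that the degree must grow linearly in $\delta$, and that the number of terms must be exponential already for $\delta=1$.

We close with a note on scope. An inhomogeneous ideal is handled by homogenizing it and then setting the new variable to $1$; see \cite[\S 2]{BJSST}. The parameter $\delta$ can be exponential in the input length, and we do not claim that it can be removed from the running time. We also do not know whether the $n$ polynomials in part (a) can be chosen to have small circuits.

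\section{Algorithmic Problems and Linear Ideals}

From now on $K$ is an algebraically closed field with a valuation $\val:K^*\to\rr$, and $|c|=e^{-\val c}$. For a Laurent polynomial $f=\sum c_\alpha x^\alpha$ we use the Gauss norm
$$ |f|_w \;=\; \max_\alpha\, |c_\alpha|\,e^{-w\cdot\alpha}. $$
It is multiplicative. A nonzero $f$ is a witness for $w$ if the maximum is attained only once. The other definitions of the introduction carry over word for word. The auxiliary variables $s$ and $u_{ij}$ will always have norm $1$. We need only the easy half of the fundamental theorem of tropical geometry:
\begin{equation}\label{easy}
\begin{array}{c}
\hbox{if $I$ has a zero $z$ over a valued extension field of $K$}\\
\hbox{with $|z_j|=e^{-w_j}$ for all $j$, then $w\in\TT(I)$.}
\end{array}
\end{equation}
Indeed, a sum with a single largest term is not zero.

A {\em circuit} computes a list of polynomials from variables and constants by additions, subtractions and multiplications. Its {\em size} is the number of gates.

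\begin{problem}\label{prob}
Given a circuit for generators of $I$, compute a circuit for a tropical basis of $I$.
\end{problem}

We begin with linear ideals, where the solution is deterministic and shows the main idea. Let $I$ be generated by the entries of $Ax$, where $A$ is a $c\times n$ matrix of rank $c\geq1$. Let $W$ be the $n\times(c-1)$ matrix with entries $W_{jk}=s^{jk}$. Let $D_i$ be the diagonal matrix with entries $x_1,\ldots,x_n$, except that $x_i$ is replaced by $0$. Consider the $c\times c$ determinants
$$ F_i(x,s)\;=\;\det\bigl(\,AD_iW \;\big|\; Ax\,\bigr), \qquad i=1,\ldots,n. $$

\begin{theorem}\label{linear}
The coefficients of $F_1,\ldots,F_n$ with respect to $s$ are at most $n^2c^2$ multilinear forms of degree $c$ in $I$. They cut out $\TT(I)$ for every valuation on $K$.
\end{theorem}

\begin{proof}
The coefficients lie in $I$ because the entries of the last column do. The degree in $s$ is at most $n\binom c2$, which gives the count. Write $p_B$ and $W_J$ for the maximal minors of $A$ and $W$. By the Cauchy--Binet formula,
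$$ F_i \;=\; \sum_{|J|=c-1,\; i\notin J}\;\; \sum_{j\notin J}\; \pm\, W_J(s)\; p_{J\cup j}\; x^{J\cup j}. $$

Fix $w\notin\TT(I)$, and let $\mathcal{B}$ be the set of those $B$ which maximize $|p_Bx^B|_w$. We claim that $\mathcal B$ is the set of bases of a matroid with a coloop. After extending $K$ and scaling the columns we may assume $w=0$. Multiply $A$ on the left so that the columns in some $B\in\mathcal B$ form an identity matrix. By Cramer's rule all entries now have norm at most $1$, and $\mathcal B$ is the set of column bases of the reduction $\bar A$ over the residue field. If there were no coloop, then $\ker\bar A$ would contain a vector with no zero entry. This vector lifts to $\ker A$, contradicting (\ref{easy}).

Let $i$ be a coloop. If $J\cup j\in\mathcal B$ and $i\notin J$, then $j=i$. So the part of $F_i$ of largest norm is
$$ \sum_{B\in\mathcal B}\,\pm\, W_{B\setminus i}(s)\;p_B\,x^B . $$
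For $J=\{j_1<\cdots<j_{c-1}\}$, the lowest term of $W_J$ is $\pm s^{m(J)}$ with $m(J)=\sum_k(c-k)j_k$. The sets $B\setminus i$ are the bases of a matroid. Its greedy basis $J_0$ is componentwise at most every other basis, so it is the unique minimizer of $m$. Hence the coefficient of $s^{m(J_0)}$ in $F_i$ is a witness for $w$.
\end{proof}

\begin{example}
Let $n=100$ and $c=50$, and let $A$ be generic. The bound in \cite{BJSST} requires more than $10^{27}$ linear forms. Theorem~\ref{linear} uses the coefficients of $100$ determinants of size $50\times 50$. \qed
\end{example}

\section{Chow Forms and Witnesses}

In this section $I$ is as in Theorem~\ref{exist}, and $X=V(I)\subset K^n$ is its affine cone. We abbreviate $M(x)=x_1x_2\cdots x_n$.

Suppose first that $X$ is irreducible of dimension $d$. Its {\em Chow form} $\Ch(a)$ is the irreducible polynomial in a $d\times n$ matrix $a$ which vanishes exactly when $\ker a$ contains a nonzero point of $X$. It is a form of degree $\delta$ in the maximal minors of $a$; see \cite[Chapter 3]{GKZ}. Let $a$ and the column vector $y=(y_1,\ldots,y_d)$ consist of indeterminates, and let $\Omega$ be an algebraic closure of $K(a,y)$. The generic linear space $\{z: az=y\}$ meets $X$ transversally in $\delta$ points $z^1,\ldots,z^\delta\in\Omega^n$. We define
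$$ \chi(a,y,T)\;=\;\Ch(a)^n\,\prod_{i=1}^{\delta}\bigl(T-M(z^i)\bigr), \qquad \Phi(a,x)\;=\;\chi\bigl(a,\,ax,\,M(x)\bigr). $$
By transversality the $z^i$ are separable over $K(a,y)$, so $\chi\in K(a,y)[T]$.

If $X$ has components $X_i$ of dimension $d_i$ and degree $\delta_i$, then we take $a$ to be an $n\times n$ matrix and use its top $d_i$ rows for $X_i$. We define $\Ch$ and $\Phi$ as the products over all components. In either case put $\eta=\sum d_i\delta_i$, so that $\delta\leq\eta\leq n\delta$. Finally, we substitute $a_{ij}=u_{ij}/x_j$, abbreviated $a=u/x$, and set
$$ C(u,x)\;=\;\Ch(u/x), \qquad \Theta(u,x)\;=\;M(x)^{-\delta}\,\Phi(u/x,\,x). $$
All our bounds rest on the following lemma.

\begin{lemma}\label{dominant}
{\rm (Dominant Term Lemma)} The function $\Phi$ is a polynomial, homogeneous of degree $n\eta$ in $a$ and $n\delta$ in $x$. Thus $\Theta\in K[u][x^{\pm1}]$ is homogeneous of degree $-n\eta$ in $x$. Moreover:
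\begin{enumerate}
\item[(i)] The coefficients of $\Theta$ with respect to $u$ vanish on $X\cap(K^*)^n$.
\item[(ii)] We have $\,|\Theta|_w\leq|C|_w^n\,$ for all $w\in\rr^n$.
\item[(iii)] We have $\,|\Theta-C^n|_w<|C|_w^n\,$ for all $w\notin\TT(I)$.
\end{enumerate}
\end{lemma}

\begin{example}
Let $X$ be the line spanned by $p\in(K^*)^n$. Then
$$ \Theta\;=\;\Bigl(\sum_j u_j\frac{p_j}{x_j}\Bigr)^{n}-\frac{M(p)}{M(x)}\Bigl(\sum_j u_j\Bigr)^{n}. $$
The coefficient of $u_j^n$ is $(p_j/x_j)^n-M(p)/M(x)$. Suppose the norms $|p_j/x_j|_w$ are not all equal. Then this binomial is a witness whenever $j$ maximizes the norm. \qed
\end{example}

We first derive the bounds from Lemma~\ref{dominant}, and we prove the lemma at the end of the section. Write
$$ C\;=\;\sum_A c_A\,u^A\,x^{-\alpha(A)}, $$
where $\alpha(A)$ is the vector of column sums of the exponent matrix $A$. A maximal minor has degree at most one in each column. Hence $\alpha(A)\in\{0,\ldots,\delta\}^n$, and its coordinate sum is $\eta$.

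\begin{lemma}\label{clear}
Let $m\geq n$, and let $f\in K[x^{\pm1}]$ be homogeneous of degree $-m\eta$. Suppose that $f$ vanishes on $X\cap(K^*)^n$ and that $|f|_w\leq|C|_w^m$ for all $w$. Then $M^{m\delta+1}f$ is a polynomial in $I$ of degree at most $mn\delta$.
\end{lemma}

\begin{proof}
Taking $w=t\ee_j$ with $t\to+\infty$ shows that every exponent of $x_j$ in $f$ is at least $-m\delta$. So $M^{m\delta+1}f$ is a polynomial divisible by $M$. It vanishes on all of $X$, and thus lies in $I$. Its degree is $mn\delta+n-m\eta\leq mn\delta$.
\end{proof}

Let $\A_w$ be the set of matrices $A$ whose terms attain the norm $|C|_w$, and let $C_w$ be the sum of these terms. Put $\gamma_\alpha=\min\{\val c_A:\alpha(A)=\alpha\}$. Then $S_w=\alpha(\A_w)$ is the set of points at which $\gamma_\alpha-w\cdot\alpha$ is minimal, and $S_w$ determines $\A_w$. We call the sets $S_w$ {\em cells}. They are the cells of a regular subdivision of the Chow polytope. Their affine spans have dimension at most $n-1$. So every cell has a {\em frame}, by which we mean a list of $n$ of its points, possibly with repetitions, with the same affine span.

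\begin{lemma}\label{cells}
If a frame of a cell $S$ lies in a cell $S'$, then $S\subseteq S'$. If in addition $\dim S=\dim S'$, then $S=S'$. There are at most $(\delta+1)^{n^2}$ cells.
\end{lemma}

\begin{proof}
Let $S=S_w$ and $S'=S_{w'}$. On $S$ the function $\gamma_\alpha-w\cdot\alpha$ is constant, so $\gamma_\alpha-w'\cdot\alpha$ is an affine function of $\alpha\in S$. It takes its global minimum value on the frame, and hence on all of $S$. If the dimensions agree, then the frame is also a frame of $S'$, and we get the reverse inclusion. In particular a cell is determined by any of its frames, which gives the count.
\end{proof}

For a matrix $r$ of nonnegative integers we substitute $u_{ij}=s^{r_{ij}}$ and expand:
$$ M(x)^{n\delta+1}\,\Theta(s^r,x)\;=\;\sum_k G_{r,k}(x)\,s^k . $$
By Lemmas~\ref{dominant} and \ref{clear}, each $G_{r,k}$ is a polynomial in $I$ of degree at most $n^2\delta$. We say that $r$ {\em isolates} $\A_w$ if the linear form $r\cdot A$ has a unique minimizer on $\A_w$.

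\begin{proposition}\label{random}
Draw $\ell$ matrices $r$ with independent uniform entries in $\{0,\ldots,2n^2\delta-1\}$.
\begin{enumerate}
\item With probability at least $1-2^{-\ell}(\delta+1)^{n^2}$, every set $\A_w$ is isolated by one of them.
\item Whenever this happens, the polynomials $G_{r,nk}$ with $0\leq k<2n^3\delta^2$ cut out $\TT(I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim is the isolation lemma in the form of \cite{KS}, whose proof we recall. Fix $\A_w$ and all entries of $r$ except $r_{ij}$. The minimum of $r\cdot A$ over $\A_w$ is a concave function of $r_{ij}$ with slopes in $\{0,\ldots,\delta\}$, so it has at most $\delta$ breakpoints. If two minimizers differ in position $(i,j)$, then $r_{ij}$ is a breakpoint. There are at most $n^2$ positions, so one $r$ fails with probability at most $1/2$. Now take a union bound over the cells.

For the second claim let $w\notin\TT(I)$, and let $A$ be the unique minimizer of some $r$ on $\A_w$. Then $k=r\cdot A<2n^2\delta\eta\leq 2n^3\delta^2$. By Lemma~\ref{dominant}(iii), $|\Theta-C_w^n|_w<|C|_w^n$. Substituting $u=s^r$ and extracting a coefficient do not increase the norm. The lowest term of $C_w(s^r,x)^n$ in $s$ is $c_A^nx^{-n\alpha(A)}s^{nk}$. Hence the coefficient of $s^{nk}$ in $\Theta(s^r,x)$ is $c_A^nx^{-n\alpha(A)}$ plus terms of smaller norm. So $G_{r,nk}$ is a witness for $w$.
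\end{proof}

Taking $\ell=\lceil n^2\log_2(\delta+1)\rceil+1$ proves the first sentence of Theorem~\ref{exist}(b).

\medskip

\noindent{\sl Proof of Theorem~\ref{exist}(a).}
We shall combine the witnesses for all cells of the same dimension into one polynomial. For each cell $S$ choose a frame $\alpha_1,\ldots,\alpha_n$ and constants $b_j\in K$ with $\val b_j=\gamma_{\alpha_j}$. Put $\nu_S=\prod_j b_jx^{-\alpha_j}$. By Lemma~\ref{cells}, for every $w$,
\begin{equation}\label{select}
|\nu_S|_w\leq|C|_w^n, \quad\hbox{with equality if and only if } S\subseteq S_w .
\end{equation}

Call $S$ {\em exterior} if $S=S_v$ for some $v\notin\TT(I)$. In that case let $A$ be the lexicographically smallest element of $\A_v$, and let $\theta_S(x)$ be the coefficient of $u^{nA}$ in $\Theta$. The coefficient of $u^{nA}$ in $C_v^n$ is $c_A^nx^{-n\alpha(A)}$. By Lemma~\ref{dominant}(iii), exactly one term of $\theta_S$ has $v$-norm $|C|_v^n$.

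We claim that the same holds at every $w$ with $S_w=S$. These $w$ form a relatively open convex set, on which $\log|C|_w$ is affine. For each term $t$ of $\theta_S$, the function $\log|t|_w-n\log|C|_w$ is affine on this set, and it is nonpositive by Lemma~\ref{dominant}(ii). So it is either identically zero or strictly negative. This proves the claim.

For $k=0,\ldots,n-1$ we now define
$$ H_k\;=\sum_{S \hbox{\scriptsize\ exterior},\;\dim S=k}\nu_S\,\theta_S . $$
Let $w\notin\TT(I)$ and $k=\dim S_w$. The summand for $S=S_w$ has exactly one term of norm $|C|_w^{2n}$. By Lemma~\ref{cells}, no other cell of dimension $k$ is contained in $S_w$. By (\ref{select}), all other summands therefore have smaller norm. So $H_k$ is a witness for $w$. Lemma~\ref{clear} with $m=2n$ shows that $M^{2n\delta+1}H_k$ lies in $I$ and has degree at most $2n^2\delta$. \qed

\medskip

\noindent{\sl Proof of Lemma~\ref{dominant}.}
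The tropical variety of each component is contained in $\TT(I)$, and all assertions pass to products. So we may assume that $X$ is irreducible. We start from the Poisson formula
\begin{equation}\label{poisson}
\Ch(a-y\lambda)\;=\;\Ch(a)\,\prod_{i=1}^\delta\,(1-\lambda z^i),
\end{equation}
where $\lambda$ is a row vector of $n$ indeterminates. To verify it, note that the maximal minors of $a-y\lambda$ are affine in $\lambda$. So the left side has degree at most $\delta$ in $\lambda$. It vanishes on the $\delta$ distinct hyperplanes $\lambda z^i=1$, since there $(a-y\lambda)z^i=0$. The two sides agree at $\lambda=0$.

Take any non-archimedean absolute value on $\Omega$, and extend it to $\Omega[\lambda]$ as the Gauss norm with radii $|\lambda_j|=\rho_j>0$. Put $\|z\|=\max_j\rho_j|z_j|$. Then (\ref{poisson}) gives
\begin{equation}\label{gauss}
|\Ch(a-y\lambda)|\;=\;|\Ch(a)|\,\prod_{i=1}^\delta\max\bigl(1,\|z^i\|\bigr).
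\end{equation}
Write $\chi=\sum_{k=0}^\delta\chi_kT^{\delta-k}$. Thus $\chi_k$ is $\pm\Ch(a)^n$ times the $k$-th elementary symmetric function of the numbers $M(z^i)$. We apply (\ref{gauss}) to two kinds of absolute values.

First let $\pi\in K[a,y]$ be irreducible. Extend the $\pi$-adic absolute value to $\Omega$, and take all $\rho_j=1$. The left side of (\ref{gauss}) is at most $1$. Since $|M(z)|\leq\|z\|^n$, we get
$$ |\chi_k|\;\leq\;\Bigl(|\Ch(a)|\,\prod_i\max(1,\|z^i\|)\Bigr)^n\;\leq\;1 . $$
This holds for every $\pi$, so $\chi_k\in K[a,y]$ and $\Phi$ is a polynomial. Scaling $y$ scales the $z^i$, while scaling $a$ and $y$ together fixes them. This gives the degrees of $\Phi$. The field $K(a,z^1)$ contains $y$, so it has transcendence degree $dn+d$. Hence $(a,z^1)$ is a generic point of $K^{d\times n}\times X$. Since $\Phi(a,z^1)=\chi(a,y,M(z^1))=0$, we obtain (i).

Next fix $w$. Give $K(a,y)$ the Gauss norm which extends the absolute value of $K$ and has $|a_{ij}|=e^{w_j}$ and $|y_i|=1$. Extend it to $\Omega$, and take $\rho_j=e^{w_j}$. The entries in column $j$ of $a-y\lambda$ have norm at most $e^{w_j}$. Therefore $|\Ch(a-y\lambda)|\leq|\Ch(a)|$, and (\ref{gauss}) forces
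$$ |z^i_j|\;\leq\; e^{-w_j} \qquad\hbox{for all $i$ and $j$.} $$
If $w\notin\TT(I)$, then by (\ref{easy}) each point $z^i$ satisfies one of these inequalities strictly. It follows that $|\chi_k|\leq|\Ch(a)|^n\,|M|_w^k$, with strict inequality when $k\geq1$ and $w\notin\TT(I)$. Now substitute $a=u/x$ and $y_i=\sum_ju_{ij}$. This does not increase the norm of $\chi_k$, and it preserves the norm of $\Ch$. Since $\Theta=C^n+\sum_{k\geq1}\chi_kM^{-k}$, we obtain (ii) and (iii). \qed

\section{Algorithms}

In this section we solve Problem~\ref{prob}. We assume ${\rm char}\,K=0$, and $X$ is irreducible of dimension $d$, codimension $c$ and degree $\delta$. The first two algorithms work over a subfield $\kk\subseteq K$, and their cost is counted in field operations and zero tests. We return to bit operations in Algorithm~\ref{alg:basis}. The following standard data structure comes from \cite{GLS}.

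\begin{definition}
A {\em lifting fiber} of $X$ over $\kk$ consists of:
\begin{itemize}
\item a circuit of size $L$ for polynomials $g=(g_1,\ldots,g_c)$ over $\kk$ which vanish on $X$;
\item a matrix $a_0\in\kk^{d\times n}$ with $\Ch(a_0)\neq0$, and a vector $y_0\in\kk^d$;
\item a squarefree polynomial $q\in\kk[T]$ of degree $\delta$, and a vector $\zeta\in\Lambda^n$, where $\Lambda=\kk[T]/\langle q\rangle$.
\end{itemize}
We require that the values of $\zeta$ at the roots of $q$ are $\delta$ distinct points of $X\cap\{a_0z=y_0\}$, and that the Jacobian matrix $J$ of $z\mapsto(g(z),a_0z)$ is invertible at each of them. We normalize the Chow form by $\Ch(a_0)=1$.
\end{definition}

By the formal implicit function theorem there is a unique vector of power series $Z(a,y)\in\Lambda[[a-a_0,y-y_0]]^n$ with constant term $\zeta$ such that $g(Z)=0$ and $aZ=y$. Let $\tau$ be a new variable, and let $a(\tau)$ and $y(\tau)$ be polynomials with constant terms $a_0$ and $y_0$. Then $Z(a(\tau),y(\tau))$ is computed, starting from $\zeta$, by the iteration
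\begin{equation}\label{newton}
Z\;\leftarrow\;Z-J(\zeta)^{-1}\bigl(\,g(Z),\;a(\tau)Z-y(\tau)\,\bigr).
\end{equation}
Each step gains one order in $\tau$. The only matrix inverted is constant.

\begin{algorithm}Circuit for $\Phi$\label{alg:phi}\\
{\bf Input:} A lifting fiber of $X$ over $\kk$.\\
{\bf Output:} A circuit over $\kk$ of size $(n\delta)^{O(1)}L$ for $\Ch$ and $\Phi$.
\begin{enumerate}
\item Choose $x_0\in\kk^n$ with $a_0x_0=y_0$. Put $a(\tau)=a_0+\tau(a-a_0)$ and $x(\tau)=x_0+\tau(x-x_0)$. Let $E=n(d+1)\delta$.
\item Use (\ref{newton}) to compute $Z(a(\tau),y(\tau))$ modulo $\tau^{E+2}$ for $y(\tau)=y_0$, for $y(\tau)=y_0+\tau\ee_i$ with $1\leq i\leq d$, and for $y(\tau)=a(\tau)x(\tau)$.
\item Put $\,t^{i}=\tau^{-1}\,{\rm Tr}_{\Lambda/\kk}\bigl(Z(a(\tau),y_0+\tau\ee_i)-Z(a(\tau),y_0)\bigr)$.
\item Solve $\,dP/d\tau=P\cdot\sum_{i,j}(a-a_0)_{ij}\,t^i_j\,$ with $P(0)=1$, modulo $\tau^{E+1}$.
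\item Compute $\,Q=P^n\cdot{\rm N}_{\Lambda/\kk}\bigl(M(x(\tau))-M(Z(a(\tau),a(\tau)x(\tau)))\bigr)$ modulo $\tau^{E+1}$.
\item Return $P$ and $Q$ at $\tau=1$.
\end{enumerate}
\end{algorithm}

\noindent{\sl Proof of correctness.}
At each point of the fiber, $V(g)$ is smooth of dimension $d$, so it coincides locally with $X$. Hence the images of $Z$ under the $\delta$ homomorphisms $\Lambda\to K$ are the points $z^1,\ldots,z^\delta$ of Section 3. Comparing the terms linear in $\lambda$ in (\ref{poisson}) gives
$$ {\rm Tr}_{\Lambda/\kk}\,Z_j(a,y)\;=\;\sum_{i=1}^d y_i\,\frac{\partial\log\Ch}{\partial a_{ij}}(a). $$
So $t^i_j$ is the partial derivative $\partial\log\Ch/\partial a_{ij}$ at $a(\tau)$. It follows that $P=\Ch(a(\tau))$ and $Q=\Phi(a(\tau),x(\tau))$. Both have degree at most $E$ in $\tau$, so truncation loses nothing.

A truncated series with coefficients in $\Lambda[a,x]$ is stored as a list of $O(\delta E)$ gates. One ring operation on such series costs $(\delta E)^{O(1)}$ gates. Step (4) is a recurrence which divides only by integers. The norm in Step (5) is a $\delta\times\delta$ determinant, which is computed without division by \cite{Be}. The circuit is written down with polynomially many operations in $\kk$. \qed

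\smallskip

The next algorithm recovers a whole fiber from one point. This is where primality is used. Here $K=\cc$, and a {\em random vector} has integer entries drawn uniformly with a sufficiently large polynomial number of bits.

\begin{algorithm}Lifting Fiber from a Point\label{alg:point}\\
{\bf Input:} A circuit over $\kk$ for generators of the prime ideal $I$, its degree $\delta$, and a smooth point $p\in X\cap\kk^n$.\\
{\bf Output:} With probability at least $15/16$, a lifting fiber with $a_0\in\zz^{d\times n}$.
\begin{enumerate}
\item Let $c$ be the rank of the Jacobian of the generators at $p$. Select generators $g_1,\ldots,g_c$ with independent gradients at $p$.
\item Draw random $a_0\in\zz^{d\times n}$, $\lambda\in\zz^n$ and $b\in\zz^d$. Put $y_0=a_0p$.
\item Compute the power series $z(t)$ with $z(0)=p$, $g(z)=0$ and $a_0z=y_0+tb$, modulo $t^{\delta^2+1}$. Put $h(t)=\lambda z(t)$.
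\item By linear algebra, find $R(t,T)$ and $U_1(t,T),\ldots,U_n(t,T)$ of total degree at most $\delta$, with $R$ monic of degree $\delta$ in $T$ and $\deg_TU_j<\delta$, such that
$$ R(t,h)\equiv0 \quad\hbox{and}\quad U_j(t,h)\equiv z_j\cdot\partial_TR(t,h) \pmod{t^{\delta^2+1}}. $$
\item Return $q=R(0,T)$ and $\zeta_j=U_j(0,T)/q'$ modulo $q$.
\end{enumerate}
\end{algorithm}

\noindent{\sl Proof of correctness.}
We show that the algorithm succeeds if each of $a_0,\lambda,b$ in turn avoids a hypersurface whose degree has polynomially many bits. The probability bound then follows from the Schwartz--Zippel lemma.

Call $a_0$ {\em good} if $\Ch(a_0)\neq0$ and $J$ is invertible at every point of $X\cap\{a_0z=a_0p\}$. The fiber then has exactly $\delta$ points, by B\'ezout's theorem. Let $Y\subset X$ be the locus where the gradients of $g$ are dependent. Then $\dim Y<d$ and $p\notin Y$, so a general $c$-plane through $p$ misses $Y$. It is transversal to $X$ at $p$, and also at its other points by Bertini's theorem. So a general $a_0$ is good. A bad $a_0$ is a zero of $\Ch$, or it lies in the projection of
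$$ \{(a,z)\,:\,z\in X,\;\; a(z-p)=0,\;\;\det J=0\}. $$
By the B\'ezout inequality \cite{He}, this set has degree at most $\delta\,2^d(d+c\,2^L)$. Its projection therefore lies in a hypersurface of at most that degree.

Let $a_0$ be good. If $\lambda$ avoids $\binom\delta2$ hyperplanes, then it separates the points of the fiber. Let $z^i(y)$ be the $\delta$ power series branches of $X$ over $y_0$, and let $h_i=\lambda z^i$. Put
$$ \tilde R(y,T)=\prod_i(T-h_i), \qquad \tilde U_j(y,T)=\sum_i z^i_j\prod_{k\neq i}(T-h_k). $$
Since $\Ch(a_0)\neq0$, the map $a_0:X\to\cc^d$ is finite. So these symmetric expressions are polynomials, homogeneous of degree $\delta$ in $(y,T)$. The polynomial $\tilde R$ is irreducible, because $X$ is irreducible and the $h_i$ are distinct.

We next choose $b$ so that $\tilde R(y_0+tb,T)$ stays irreducible. Each partition of the $h_i$ into two nonempty sets gives a factorization $\tilde R=R'R''$ over $\cc[[y-y_0]]$. Suppose that neither factor had a nonzero homogeneous part in $y-y_0$ of degree in the range $(\delta,2\delta]$. Then their truncations at degree $\delta$ would multiply to $\tilde R$, which is impossible. So each partition yields a nonzero form of degree in that range. Let $b$ avoid the zeros of these fewer than $2^\delta$ forms. Then no partition restricts to two factors of degree at most $\delta$ in $t$. Hence $\tilde R(y_0+tb,T)$ is irreducible.

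The restrictions of $\tilde R$ and $\tilde U_j$ to $y=y_0+tb$ solve the equations in Step (4). By B\'ezout's theorem in the plane, a polynomial of total degree at most $\delta$ which vanishes to order greater than $\delta^2$ along $(t,h(t))$ is a scalar multiple of $\tilde R(y_0+tb,T)$. So the solutions are unique. Setting $t=0$ gives the lifting fiber. \qed

\smallskip

\begin{algorithm}Tropical Basis\label{alg:basis}\\
{\bf Input:} The data in Theorem~\ref{main}.\\
{\bf Output:} A circuit for polynomials which cut out $\TT(I)$.
\begin{enumerate}
\item Run Algorithms~\ref{alg:point} and \ref{alg:phi} over the number field of the given point.
\item Convert the result into a circuit with constants $\pm1$ for nonzero integer multiples of $\Ch$ and $\Phi$. Let $\sigma$ be its size.
\item Put $\ell=\sigma+2\lceil n^2\log_2(\delta+1)\rceil+5$. Draw $\ell$ matrices $r$ as in Proposition~\ref{random}.
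\item Return a circuit for the polynomials $G_{r,nk}$ with $0\leq k<2n^3\delta^2$, up to a common nonzero scalar.
\end{enumerate}
\end{algorithm}

\noindent{\sl Proof of correctness, and of Theorem~\ref{main}.}
The number field is given by the minimal polynomial of a primitive element. We store its elements by their coordinates in the power basis. We store each rational number as a pair of integer circuits, for the numerator and the denominator. A field operation then adds polynomially many gates. A zero test is done modulo random primes, in polynomial time and with exponentially small error \cite{Sc}. So Step (1) takes polynomially many bit operations.

Since $X$ and $a_0$ are defined over $\qq$, the normalized polynomials $\Ch$ and $\Phi$ have rational coefficients. For Step (2) we write each gate in the power basis, keep the first coordinate of the outputs, and clear denominators. Scalar factors do not affect witnesses or the sets $\A_w$.

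Step (4) involves divisions by the variables $x_j$, which we remove as in \cite{St}. Replace $x_j$ by $1+\tau(x_j-1)$, which is invertible modulo $\tau^{n^2\delta+1}$. Evaluate $M^{n\delta+1}\Theta(s^r,x)$ modulo $\tau^{n^2\delta+1}$ and modulo $s^{2n^4\delta^2}$. Then set $\tau=1$. This is exact because the $G_{r,k}$ have degree at most $n^2\delta$. For each $r$, the circuit size grows by a factor $(n\delta)^{O(1)}$.

It remains to treat all valuations at once. The polynomials $G_{r,k}$ do not depend on the valuation. The sets $\A_w$ depend on it only through the numbers $\val c_A$. Our integer multiple of $\Ch$ has at most $(\delta+1)^{n^2}$ coefficients, each of size at most $2^{2^\sigma}$. So at most $2^\sigma(\delta+1)^{n^2}$ primes divide some nonzero coefficient. Every other prime gives the same sets $\A_w$ as the trivial valuation. By Proposition~\ref{random}(1) and the choice of $\ell$, with probability at least $15/16$ all sets $\A_w$ for all these valuations are isolated. Now apply Proposition~\ref{random}(2) to $\cc$ with the trivial valuation, and to $\overline\qq$ with an extension of each $p$-adic valuation. The total probability of error is less than $1/4$. \qed

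\smallskip

\noindent{\sl Proof of Theorem~\ref{exist}(b).}
Only the circuit bound remains. Since $I$ is radical, $V(I)$ is smooth at a general point of each component $X_i$. So $n-d_i$ of the generators, together with a general linear section, give a lifting fiber of $X_i$ over $K$. Apply Algorithm~\ref{alg:phi} to each component and multiply the results. Then carry out Step (4) of Algorithm~\ref{alg:basis} for the matrices $r$ chosen after Proposition~\ref{random}. \qed

\smallskip

Once the basis is known, testing a point requires no further elimination.

\begin{corollary}
In the setting of Theorem~\ref{main}, with the trivial valuation, membership of $w\in\zz^n$ in $\TT(I)$ can be decided in randomized time polynomial in the input length, $\delta$ and $\max_j|w_j|$.
\end{corollary}

\begin{proof}
By homogeneity we may assume $w\geq0$. For each output polynomial $G$, expand $G(s^{w_1}x_1,\ldots,s^{w_n}x_n)$ in $s$. Randomized identity testing finds the lowest nonzero coefficient $H$, if there is one. It is a single term if and only if $H(x)H(x')=H(x_1x_1',\ldots,x_nx_n')\,H(1,\ldots,1)$.
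\end{proof}

\section{Circuits versus monomials}

We now examine whether the form of our results can be improved. In this section the ground field is $\cc$ with the trivial valuation. We first show that the linear dependence of the degree on $\delta$ is necessary, even for curves defined by quadrics.

\begin{example}
Let $I\subset\cc[t,x_0,\ldots,x_k,z]$ be generated by
$$ x_0-1+t, \qquad x_{i+1}-2x_i+x_i^2 \quad(0\leq i<k), \qquad z-1+x_k . $$
This is the prime ideal of the curve $x_i=1-t^{2^i}$, $z=t^\delta$, which has degree $\delta=2^k$. The vector $v=(1,0,\ldots,0,\delta)$ lies in $\TT(I)$, while $w=(1,0,\ldots,0,\delta-1)$ does not. Let $f\in I$ be a witness for $w$, with lowest term $t^lz^jx^\alpha$. Since $f$ is not a witness for $v$, it has another term $t^{l'}z^{j'}x^{\alpha'}$ with
$$ l'+\delta j'\;\leq\; l+\delta j \qquad\hbox{and}\qquad l'+(\delta-1)j'\;>\;l+(\delta-1)j . $$
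These inequalities give $j'<j$, and then $l'\geq\delta$. So every tropical basis of $I$ contains a polynomial of degree at least $\delta$. \qed
\end{example}

The determinants in Theorem~\ref{linear} have small circuits but many terms. This cannot be avoided. The next theorem is a counterpart, for polynomials of arbitrary degree, of the lower bound for linear forms in \cite{BJSST}.

\begin{theorem}\label{lower}
Let $2\leq d<n$. Let $X\subset\cc^n$ be the image of an $n\times d$ matrix $B$ whose entries are algebraically independent over $\qq$. Then any polynomials in the ideal $I$ of $X$ which cut out $\TT(I)$ have at least $\binom{n-1}{d-1}^{1/3}$ terms in total.
\end{theorem}

\begin{proof}
Let $f_1,\ldots,f_m\in I$ cut out $\TT(I)$, with $N$ terms in total. We shall specialize $B$ so that one maximal minor vanishes while all $N$ terms survive. Choose $t\in\cc^d$ with entries algebraically independent over $\qq(B)$, and put $\ell=Bt$.

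Let $S$ be the support of one $f_i$. A polynomial $\sum_{\alpha\in S}c_\alpha x^\alpha$ lies in $I$ if and only if $c$ is annihilated by all the rows $(\partial_t^\gamma\ell^\alpha)_{\alpha\in S}$. The rows with $|\gamma|<N$ suffice. Indeed, once the span over $\qq(B,t)$ of the rows with $|\gamma|\leq j$ fails to grow with $j$, it is closed under differentiation.

Write $c_\alpha=q_\alpha/\ell^\alpha$. The conditions become
$$ \sum_{\alpha\in S}q_\alpha\cdot(\ell_1\cdots\ell_n)^{|\gamma|}\,\frac{\partial_t^\gamma\ell^\alpha}{\ell^\alpha}\;=\;0 \qquad\hbox{for } |\gamma|<N . $$
The coefficients of this linear system lie in $\zz[B,t]$. They have degree at most $nN$ in $B$, however large the exponents $\alpha$ are. By Cramer's rule, the solution space is spanned by vectors over $\zz[B,t]$ of degree at most $nN^2$ in $B$. Since $f_i$ gives a solution with no zero entry, some integer combination $q$ of these vectors has no zero entry. Replace $f_i$ by $\sum_\alpha q_\alpha x^\alpha/\ell^\alpha$. This polynomial lies in $I$ and has the same support, so $\TT(f_i)$ is unchanged.

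Let $Q\in\zz[B,t]$ be the product of all $N$ entries $q_\alpha$. Its degree in $B$ is at most $nN^3$. Suppose that $N^3<\binom{n-1}{d-1}$, that is, $nN^3<d\binom nd$. The maximal minors $p_J(B)$ are $\binom nd$ distinct irreducible polynomials of degree $d$. So some $p_J$ does not divide $Q$. As $d\geq2$, it divides no $\ell_j$ either. Hence there is a complex point $(B',t')$ at which $p_J$ vanishes, while $Q$, all $\ell_j$ and all other maximal minors do not.

Let $I'$ be the ideal of the image of $B'$. The specializations of the $f_i$ at $(B',t')$ lie in $I'$ and have the same supports as before. Therefore
$$ \TT(I')\;\subseteq\;\TT(f_1)\cap\cdots\cap\TT(f_m)\;=\;\TT(I). $$
Let $w$ be the indicator vector of $J$. Since $p_J$ is the only vanishing maximal minor of $B'$, there is a vector $t''$ such that the zero entries of $B't''$ are exactly those in $J$. The point $B'(t''+\epsilon t')$ over $\cc((\epsilon))$ has valuation $w$, so $w\in\TT(I')$ by (\ref{easy}). On the other hand $p_J(B)\neq0$. So for $j\notin J$ the ideal $I$ contains a linear form $x_j-\sum_{i\in J}b_ix_i$, and this is a witness for $w$. We have reached a contradiction.
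\end{proof}

For $d=\lfloor n/2\rfloor$ the bound in Theorem~\ref{lower} is $2^{n/3}$ up to a polynomial factor. By Theorem~\ref{linear}, the same ideal has a tropical basis with a circuit of size $n^{O(1)}$. Thus the exponential size of tropical bases for linear ideals is caused by writing them out term by term.

\end{document}
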